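\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\nabla}
\newcommand{\metric}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\spt}{spt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Intermediate curvature on manifolds with arbitrary ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brendle-Hirsch-Johne showed that $T^m\times Y^{n-m}$ carries no metric of positive $m$-intermediate curvature for $n\leq7$. S. Chen extended this to connected sums with arbitrary manifolds under a second dimension constraint, which comes from $\mu$-bubbles and excludes five pairs $(n,m)$. We remove that constraint. For all $m<n\leq 7$ and all noncompact $X$, the manifold $(T^m\times Y)\#X$ has no complete metric of nonnegative $m$-intermediate curvature. Positive bi-Ricci curvature is ruled out in every dimension. In contrast, for each of the five pairs, the complement of one fiber in $T^m\times S^{n-m}$ has a complete metric of uniformly positive $m$-intermediate curvature.
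\end{abstract}

\section{Introduction}

This paper concerns topological obstructions to intermediate curvature on complete manifolds, with no assumption on the geometry at infinity. The curvature in question equals the Ricci curvature for $m=1$ and half of the scalar curvature for $m=n-1$.

\begin{defn}[\cite{BHJ}]
Let $M$ be a Riemannian $n$-manifold and $1\leq m\leq n-1$. Given an $m$-plane $V\subset T_xM$, choose an orthonormal basis $\{e_i\}$ of $T_xM$ whose first $m$ vectors span $V$, and set
\[\C_m(V)=\sum_{p=1}^m\sum_{q=p+1}^n\sec(e_p,e_q).\]
We write $\C_m\geq0$ (resp. $\C_m>0$) if this holds for all $V$. The quantity $\C_2$ is the bi-Ricci curvature of Shen-Ye \cite{SY}.
\end{defn}

Put $k=n-m$. On closed manifolds, the obstruction theory is governed by the inequality
\begin{equation}\label{eq:closed}
(m-2)(k-2)\leq2,\qquad\text{equivalently}\qquad n(m-2)\leq m^2-2,
\end{equation}
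which holds whenever $n\leq7$.

\begin{theorem}[Brendle-Hirsch-Johne \cite{BHJ}, Xu \cite{Xu}]\label{thm:closed}
If $n\leq7$ and $Y^k$ is closed, then $T^m\times Y$ has no metric with $\C_m>0$. If \eqref{eq:closed} fails, then $T^m\times S^k$ has such a metric.
\end{theorem}

The corresponding rigidity is due to Chu-Kwong-Lee \cite{CKL} for $n\leq5$ and to Xu \cite{Xu} for $n=6$.

For scalar curvature, Chodosh-Li \cite{CL} showed that in dimension at most 7 the obstruction on $T^n$ survives connected sum with any manifold, compact or not. This is the Geroch conjecture with arbitrary ends. S. Chen adapted their $\mu$-bubble argument to intermediate curvature, at the cost of a second inequality.

\begin{theorem}[S. Chen \cite{Chen}]\label{thm:chen}
Suppose $3\leq n\leq7$ and
\begin{equation}\label{eq:bubble}
(m-1)(k-2)<2.
\end{equation}
If a closed manifold $M_0$ maps to $T^m\times Y$ with nonzero degree, then for any $n$-manifold $X$ there is no complete metric with $\C_m>0$ on $M_0\#X$.
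\end{theorem}

This leaves the question whether the conclusion holds for the pairs
\begin{equation}\label{eq:pairs}
(n,m)=(6,2),\ (6,3),\ (7,2),\ (7,3),\ (7,4).
\end{equation}
The known evidence pointed to a negative answer. For exactly these pairs, Xu \cite{Xu} (when $m=2$) and J. Chen-Hong \cite{CH} found complete metrics with $\C_m\geq1$ on $S^k\times T^{m-1}\times\RR$. Thus \eqref{eq:bubble} is sharp for manifolds that map properly to $Y\times T^{m-1}\times\RR$ with nonzero degree, and the $\mu$-bubble step in the proof of Theorem \ref{thm:chen} cannot be repaired. These examples are not connected sums with $T^m\times Y$, however. Our main result shows that for connected sums the answer is positive.

\begin{theorem}\label{thm:main}
Let $1\leq m<n\leq7$, and let $M^n$ be a complete manifold with $\C_m\geq0$. Suppose there are compactly supported closed 1-forms $\alpha_1,\dots,\alpha_m$ with
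\begin{equation}\label{eq:top}
[\alpha_1\wedge\cdots\wedge\alpha_m]\neq0\quad\text{in }H^m(M;\RR).
\end{equation}
Then $M$ is compact, and $\C_m$ vanishes on some $m$-plane.
\end{theorem}

\begin{cor}\label{cor:sum}
Theorem \ref{thm:chen} holds without the assumption \eqref{eq:bubble}. Moreover, if $X$ is noncompact, then $M_0\#X$ has no complete metric with $\C_m\geq0$.
\end{cor}

For bi-Ricci curvature only one minimal hypersurface is needed, and its singularities can be handled directly. For closed manifolds, see also Zhu \cite{Zhu}, who obtains sharp area bounds for singular minimizers under a bi-Ricci lower bound.

\begin{theorem}\label{thm:biricci}
Let $n\geq3$ be arbitrary. If $M^n$ carries compactly supported closed 1-forms satisfying \eqref{eq:top} with $m=2$, then $M$ has no complete metric with $\C_2>0$.
\end{theorem}

Together with Xu's counterexamples, this shows that arbitrary ends do not move the dimension threshold.

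\begin{cor}\label{cor:sharp}
Assume $n\leq7$ or $m\leq n-3$. Then some manifold of the form $(T^m\times Y)\#X$, with $Y$ closed, has a complete metric with $\C_m>0$ if and only if \eqref{eq:closed} fails.
\end{cor}

Condition \eqref{eq:top} only involves a neighborhood of the hypersurfaces $\{x_i=0\}\subset T^m\times Y$ and of a single torus $T^m\times\{y\}$. For instance, Theorem \ref{thm:main} applies to the complement of $\{x\}\times D$ in $T^m\times S^k$, where $D\subset S^k$ is a closed disk, however large. The next result shows that $D$ cannot be replaced with $S^k$. In particular, $H^m$ cannot be replaced with compactly supported cohomology in \eqref{eq:top}.

\begin{theorem}\label{thm:example}
If \eqref{eq:bubble} fails, in particular for all the pairs \eqref{eq:pairs}, then $(T^m\setminus\{x\})\times S^k$ has a complete metric with $\C_m\geq1$.
\end{theorem}

Let us explain the proof of Theorem \ref{thm:main}. We carry out the first $m-1$ steps of the weighted slicing in \cite{BHJ}, making no attempt to keep the slices out of the ends. This produces a complete manifold of dimension $k+1$ with nonnegative Ricci curvature in the spectral sense. The last slicing step is replaced with the following theorem, in which $R_0$ denotes the smallest eigenvalue of the Ricci tensor.

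\begin{theorem}\label{thm:spectral}
Let $\Sigma$ be a complete manifold of dimension $d\geq2$, and let $\beta=\max\{\frac12,\frac{d-2}{d-1}\}$. Suppose that a positive $C^2$ function $u$ satisfies
\begin{equation}\label{eq:spectral}
\Delta u\leq\beta R_0u.
\end{equation}
If $\Sigma$ carries a compactly supported closed 1-form that is not exact, then $\Sigma$ is compact and equality holds in \eqref{eq:spectral}.
\end{theorem}

On closed manifolds the threshold $\frac{d-2}{d-1}$ is known, see Bour-Carron \cite{BC}, Xu \cite{Xu} and Antonelli-Xu \cite{AX}. On complete manifolds it goes back to Li-Wang \cite{LW} and Lam \cite{Lam}, whose results involve a growth condition on the curvature bound. The spectral splitting theorem \cite{APX,CMMR} has no such condition, but requires $\beta>\frac{d-1}4$, which corresponds to \eqref{eq:bubble}.

The difficulty is one of integrability. Bochner's method calls for a harmonic form $\omega$ in $L^{2\beta}$, whereas Hodge theory only provides one in $L^2$. For $(n,m)=(7,3)$ and $(7,4)$ the slicing lands exactly on the threshold, so no loss can be afforded. We give up harmonicity and solve
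\begin{equation}\label{eq:drift}
\omega=\alpha+df,\qquad\Div\omega=\epsilon\,\mathrm{sgn}(f)\,|\omega|.
\end{equation}
The solution has $L^1$ norm $O(\epsilon^{-1})$ on any manifold, while the error in Bochner's formula is only $\epsilon^2\int|\omega|^{2\beta}$. The choice of a right hand side proportional to the slope was suggested by the graph equation in \cite{OAI}.

We do not treat the cases $m\geq n-2$ in dimension $n\geq8$. We also do not settle the question in \cite{Xu} whether $\C_m\geq1$ bounds the Urysohn $(m-1)$-width. The case $m=n-1$ of that question is proved in \cite{OAI}, and our method says nothing about the case $m=n-2$.

\vspace{12pt}

Section \ref{sec:spectral} contains the proof of Theorem \ref{thm:spectral}. In Section \ref{sec:slicing} we construct the slices, and prove Theorem \ref{thm:main}, Corollary \ref{cor:sum} and Theorem \ref{thm:example}. Theorem \ref{thm:biricci} and Corollary \ref{cor:sharp} are proved in Section \ref{sec:biricci}.

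\vspace{12pt}

\textbf{Notations.} Manifolds are connected and have no boundary unless stated otherwise. For a hypersurface with unit normal $\nu$ we write $A=\D\nu$ and $H=\tr A$. We identify 1-forms with vector fields. The periods of a closed 1-form are its integrals over loops.

\section{The Case of Spectral Ricci Curvature}\label{sec:spectral}

\subsection{Almost harmonic forms}

We begin with the Bochner formula and the refined Kato inequality, for closed forms that need not be coclosed. The point is that $\Div\omega$ is never paired with $\D\omega$ on the right hand side.

\begin{lemma}\label{lem:bochner}
Let $\Sigma^d$ be a Riemannian manifold, not necessarily complete, and let $0<\beta\leq1$ with $\beta\geq\frac{d-2}{d-1}$. Let $\omega$ be a closed 1-form that lies in $W^{1,p}_{loc}$ for all $p<\infty$. For $\delta>0$ put $\sigma=(|\omega|^2+\delta^2)^{1/2}$ and $b=\Div\omega$. Then for every compactly supported Lipschitz function $\eta\geq0$,
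\begin{equation}\label{eq:bochner}
\int|\D(\eta\sigma^\beta)|^2+\beta R_0\eta^2\sigma^{2\beta}
\leq\int\sigma^{2\beta-2}\big(\eta|b|+\sigma|\D\eta|\big)^2+\delta^{2\beta}\int|R_0|\eta^2.
\end{equation}
\end{lemma}

\begin{proof}
Since $\omega$ is closed, $\D\omega$ is symmetric and $\D_\omega\omega=\sigma\D\sigma$. The identity
\[\Div(\sigma\D\sigma-b\omega)=|\D\omega|^2-b^2+\Ric(\omega,\omega)\]
holds weakly, as one sees by smoothing local primitives of $\omega$. We test it with $\beta\eta^2\sigma^{2\beta-2}$ and add $\int|\D(\eta\sigma^\beta)|^2$. The terms containing $\metric{\D\eta}{\D\sigma}$ cancel, leaving
\begin{equation}\label{eq:bochner2}
\begin{aligned}
&\int|\D(\eta\sigma^\beta)|^2+\beta\eta^2\sigma^{2\beta-2}\Ric(\omega,\omega)\\
&\qquad=\int\sigma^{2\beta-2}\Big[\beta\eta^2E+2\beta\eta b\metric{\omega}{\D\eta}+\sigma^2|\D\eta|^2\Big],
\end{aligned}
\end{equation}
where
\[E=b^2-|\D\omega|^2+(2-\beta)|\D\sigma|^2-2(1-\beta)\,b\,\sigma^{-1}\metric{\omega}{\D\sigma}.\]

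We claim that $E\leq b^2$. This is clear where $\omega=0$. Elsewhere put $\nu=\omega/|\omega|$ and $t=|\omega|^2/\sigma^2\leq1$, and write $\D_\nu\omega=x\nu+y$ with $y\perp\nu$. Let $B$ be the trace-free part of the restriction of $\D\omega$ to $\nu^\perp\times\nu^\perp$. Then
\begin{equation}\label{eq:kato}
|\D\omega|^2=x^2+2|y|^2+\frac{(b-x)^2}{d-1}+|B|^2,
\end{equation}
while $|\D\sigma|^2=t(x^2+|y|^2)$ and $\sigma^{-1}\metric{\omega}{\D\sigma}=tx$. Since $\frac1{d-1}\geq1-\beta$, we get
\[E\leq\beta b^2+(1-t)\big[2(1-\beta)bx-(2-\beta)x^2\big]\leq\beta b^2+(1-\beta)b^2,\]
proving the claim. Finally, $\sigma^{2\beta-2}\Ric(\omega,\omega)\geq R_0\sigma^{2\beta}-|R_0|\delta^{2\beta}$. Inserting both estimates in \eqref{eq:bochner2} gives \eqref{eq:bochner}.
\end{proof}

We will use the following compactness property. Suppose $\omega\in W^{1,2}_{loc}$ is closed and $|\Div\omega|\leq|\omega|$. On a small ball $\omega=dF$, and $F$ solves a linear equation $\Delta F=\metric{Z}{\D F}$ with $|Z|\leq1$. Interior $L^p$ estimates \cite[Chapter 9]{GT} bound $\omega$ in $W^{1,p}_{loc}$, for each $p<\infty$, in terms of its $L^2$ norm. Hence an $L^2$-bounded sequence of such forms has a subsequence that converges locally uniformly and weakly in $W^{1,p}_{loc}$. Periods pass to the limit.

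\begin{lemma}\label{lem:drift}
Let $\alpha$ be a smooth compactly supported closed 1-form on a Riemannian manifold $\Sigma$. There is a constant $C$ such that for each $\epsilon\in(0,1)$, some closed form $\omega$ with the same periods as $\alpha$, lying in $W^{1,p}_{loc}$ for all $p<\infty$, satisfies
\begin{equation}\label{eq:driftbounds}
|\Div\omega|\leq\epsilon|\omega|,\qquad\int|\omega|^2\leq C,\qquad\int|\omega|\leq C\epsilon^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
If $\Sigma$ is compact, take the harmonic representative. Otherwise let $\Omega$ be a smooth precompact domain containing $\spt\alpha$. For $\delta>0$ consider the problem
\begin{equation}\label{eq:approx}
\Delta f=\epsilon\tanh(f/\delta)\,|\alpha+df|-\Div\alpha,\qquad f\in H^1_0(\Omega).
\end{equation}
Applying the inverse of the Dirichlet Laplacian to the right hand side defines a continuous compact map $\mathcal T$ from $H^1_0(\Omega)$ to itself. If $f=t\mathcal Tf$ with $t\in[0,1]$, then multiplying the equation by $f$ gives $\|df\|_2\leq\|\alpha\|_2$, because $f\tanh(f/\delta)\geq0$. By the Leray-Schauder theorem \cite[Theorem 11.3]{GT}, \eqref{eq:approx} has a solution. It is bounded in $H^2(\Omega)$ independently of $\delta$.

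Letting $\delta\to0$ along a subsequence, we obtain $f\in H^2\cap H^1_0$ with $\|df\|_2\leq\|\alpha\|_2$, such that $\omega=\alpha+df$ satisfies
\[\Div\omega=\epsilon\,\theta\,|\omega|,\qquad|\theta|\leq1,\qquad\theta=\mathrm{sgn}(f)\ \text{ a.e. on }\{f\neq0\}.\]
This is the meaning of \eqref{eq:drift}. Now test with $\tanh(f/\tau)$, $\tau>0$. Since $\int\tanh(f/\tau)\Delta f\leq0$, we have
\[\epsilon\int_\Omega|\tanh(f/\tau)|\,|\omega|\leq\int|\Div\alpha|.\]
Let $\tau\to0$, and note that $\omega=\alpha$ almost everywhere on $\{f=0\}$. This gives
\[\int_\Omega|\omega|\leq\epsilon^{-1}\int|\Div\alpha|+\int|\alpha|.\]
So \eqref{eq:driftbounds} holds on $\Omega$, with $C$ independent of $\Omega$ and $\epsilon$. We conclude by exhausting $\Sigma$, using the compactness property and Fatou's lemma.
\end{proof}

\subsection{Compactness at the critical coefficient}

\begin{proof}[Proof of Theorem \ref{thm:spectral}] {\ }

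\textit{Part 1: a harmonic form whose length is a power of $u$.}

Let $\alpha$ be the given form, and let $\omega_\epsilon$ be provided by Lemma \ref{lem:drift}. Since $1\leq2\beta\leq2$, we have $\int|\omega_\epsilon|^{2\beta}\leq C\epsilon^{-1}$. By \eqref{eq:spectral}, every compactly supported $\varphi\in W^{1,2}$ satisfies
\[\int u^2\Big|\D\frac\varphi u\Big|^2=\int|\D\varphi|^2+\frac{\Delta u}u\varphi^2\leq\int|\D\varphi|^2+\beta R_0\varphi^2.\]
We take $\varphi=\eta\sigma^\beta$, apply Lemma \ref{lem:bochner}, and let $\delta\to0$. By lower semicontinuity,
\[\int u^2\Big|\D\frac{\eta|\omega_\epsilon|^\beta}u\Big|^2\leq\int|\omega_\epsilon|^{2\beta}\big(\epsilon\eta+|\D\eta|\big)^2.\]
As $\Sigma$ is complete, we can choose $0\leq\eta\leq1$ equal to 1 on any given compact set, with $\sup|\D\eta|$ arbitrarily small. Therefore
\begin{equation}\label{eq:null}
\int u^2\Big|\D\frac{|\omega_\epsilon|^\beta}u\Big|^2\leq\epsilon^2\int|\omega_\epsilon|^{2\beta}\leq C\epsilon.
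\end{equation}
Along a sequence $\epsilon\to0$, the forms $\omega_\epsilon$ converge locally uniformly to a closed and coclosed form $\omega\in L^2$ with the periods of $\alpha$. In particular $\omega$ is smooth and not exact. Put $s=|\omega|$. By \eqref{eq:null} we have $s^\beta=cu$ for a constant $c$, which must be positive. Hence $\omega$ has no zeros.

\vspace{6pt}

\textit{Part 2: the equality case.}

We use the notation of \eqref{eq:kato}, now with $b=0$ and $\D s=x\nu+y$. The pointwise Bochner formula gives
\[R_0\geq\frac{\Delta s^\beta}{\beta s^\beta}=\Ric(\nu,\nu)+s^{-2}\Big[\Big(\beta-\frac{d-2}{d-1}\Big)x^2+\beta|y|^2+|B|^2\Big].\]
So equality holds in \eqref{eq:spectral}, and we have $y=0$, $B=0$, $\Ric(\nu,\nu)=R_0$.

Since $y=0$, the unit form $\nu=\omega/s$ is closed. On the universal cover write $\nu=dr$. The flow of $\nu$ identifies the cover with $\RR\times L$, where $L=\{r=0\}$ is connected, and $s$ depends only on $r$. Since $B=0$ and $\Div\omega=0$, all principal curvatures of the level sets equal $-s'/((d-1)s)$. Hence the lifted metric is
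\[dr^2+w(r)^2g_L,\qquad w=s^{-1/(d-1)},\]
for a fixed metric $g_L$. Each deck transformation preserves $s$ and shifts $r$ by a constant. Some shift is nonzero, for otherwise $\omega=s(r)\,dr$ would be exact on $\Sigma$. Thus $s$ and $w$ are periodic in $r$. In particular $s$ has a positive lower bound, and $\omega\in L^2$ implies that $\Sigma$ has finite volume.

For a $g_L$-unit vector $e$ we have
\[0\leq\Ric\big(\frac ew,\frac ew\big)-\Ric(\nu,\nu)=w^{-2}\Ric_L(e,e)+(d-2)(\log w)''.\]
Evaluating at a maximum of $w$ gives $\Ric_L\geq0$. The metric $\nu^2+w^{-2}(g-\nu^2)$ is well defined on $\Sigma$, is uniformly equivalent to $g$, and lifts to $dr^2+g_L$. It is therefore complete, with nonnegative Ricci curvature and finite volume. By the theorem of Calabi and Yau \cite{Yau}, a manifold with such a metric is compact.
\end{proof}

\section{The Case of Nonnegative Intermediate Curvature}\label{sec:slicing}

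\subsection{Slicing by complete hypersurfaces}

Fix $m<n\leq7$. For $0\leq\ell\leq m-1$, consider a manifold $(\Sigma^{n-\ell},g)$ with a smooth function $\phi$. For $(m-\ell)$-planes $V$ define
\[\W_\ell(V)=\C_{m-\ell}(V)-\Delta\phi-a_\ell|\D\phi|^2,\qquad a_\ell=\frac{\ell+1}{2\ell}.\]
When $\ell=0$ we always take $\phi=0$ and $\W_0=\C_m$. The next lemma is a pointwise form of the computation in \cite{BHJ}; a spectral form appears in \cite{CH}.

\begin{lemma}\label{lem:step}
Let $\ell\leq m-2$, and let $\Sigma'\subset\Sigma$ be a two-sided hypersurface with $H+\partial_\nu\phi=0$. Suppose $v>0$ is a function on $\Sigma'$ with
\begin{equation}\label{eq:jacobi}
\Delta_{\Sigma'}v+\metric{\D_{\Sigma'}\phi}{\D_{\Sigma'}v}+\big(|A|^2+\Ric(\nu,\nu)-\D^2\phi(\nu,\nu)\big)v\leq0.
\end{equation}
If $\W_\ell>0$ on $(\Sigma,\phi)$, then $\W_{\ell+1}>0$ on $(\Sigma',\phi')$, where $\phi'=\phi+\log v$.
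\end{lemma}

\begin{proof}
Put $P=\D_{\Sigma'}\phi$ and $P'=\D_{\Sigma'}\phi'$. From \eqref{eq:jacobi} and $\Delta_\Sigma\phi=\Delta_{\Sigma'}\phi+\D^2\phi(\nu,\nu)-H^2$, we obtain
\[-\Delta_{\Sigma'}\phi'\geq-\Delta_\Sigma\phi+\Ric(\nu,\nu)+|A|^2-H^2+\metric{P'-P}{P'}.\]
Let $V\subset T\Sigma'$ be an $(m-\ell-1)$-plane, and let $U$ be its orthogonal complement in $T\Sigma'$, so $\dim U=k$. Denote by $A_V,A_U$ the restrictions of $A$ and by $H_V,H_U$ their traces. The Gauss equation gives
\[\C^{\Sigma'}_{m-\ell-1}(V)+\Ric(\nu,\nu)=\C^\Sigma_{m-\ell}(V\oplus\RR\nu)+\frac12\big(H^2-|A|^2\big)-\frac12\big(H_U^2-|A_U|^2\big).\]
Combining the two relations,
\[\begin{aligned}
\W_{\ell+1}(V)-\W_\ell(V\oplus\RR\nu)&\geq a_\ell|P|^2-\metric P{P'}+(1-a_{\ell+1})|P'|^2\\
&\qquad+\frac12\Big[|A|^2+|A_U|^2-H_U^2+\frac{H^2}\ell\Big].
\end{aligned}\]
When $\ell=0$ we have $P=0$, $H=0$ and $a_1=1$; the first line on the right and the term $H^2/\ell$ are then absent. When $\ell\geq1$ the first line is a square, since $4a_\ell(1-a_{\ell+1})=1$. In both cases, the Cauchy-Schwarz inequality and $H_U=H-H_V$ show that the bracket is at least
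\[\Big(\frac2k-1\Big)H_U^2+\frac{H_V^2}{m-\ell-1}+\frac{H^2}\ell\geq\Big(\frac2k-1+\frac1{m-1}\Big)H_U^2.\]
The last coefficient is nonnegative precisely when \eqref{eq:closed} holds.
\end{proof}

To treat $\C_m\geq0$, we carry a sequence of strictly positive approximations through the slicing.

\begin{defn}
A complete oriented manifold $(\Sigma^{n-\ell},g)$ with a function $\phi$ is called $\ell$-admissible if the following holds. There is an increasing sequence of open sets $U_j$ with union $\Sigma$, and there are smooth data $(g_j,\phi_j)$ on $U_j$ with $\W_\ell>0$, such that $(g_j,\phi_j)\to(g,\phi)$ in $C^\infty_{loc}$.
\end{defn}

The first step is a conformal perturbation in the manner of Ehrlich \cite{Ehrlich} and Liu \cite{Liu}.

\begin{lemma}\label{lem:start}
A complete oriented noncompact $n$-manifold with $\C_m\geq0$ is $0$-admissible.
\end{lemma}

\begin{proof}
Let $K$ be a compact set. Since the manifold is connected and noncompact, there is a function $\xi$ with no critical point in $K$: take a Morse function, and move its critical points out of $K$ by a diffeomorphism. Put $\psi=e^{\Lambda\xi}$ and $g_t=e^{-2t\psi}g$. On $K$ we have
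\[e^{-2t\psi}\C_m^{g_t}(V)=\C^g_m(V)+t\big[(n-1)\tr_V\D^2\psi+m\tr_{V^\perp}\D^2\psi\big]+O(t^2).\]
The bracket is at least $\psi(m\Lambda^2|\D\xi|^2-C\Lambda)$, which is positive for large $\Lambda$. Then $g_t$ has $\C_m>0$ on $K$ for all small $t>0$. Now let $K$ run through an exhaustion, with $t\to0$ sufficiently fast.
\end{proof}

We use the following standard facts on integral currents of codimension one without boundary \cite[Chapter 7]{Simon}. A locally mass-minimizing current is a smooth embedded oriented hypersurface with locally constant multiplicity, away from a closed set of codimension at least 7 in its support. That set is empty in ambient dimension at most 7. Locally minimizing currents with locally bounded mass, for smoothly convergent metrics, subconverge to a locally minimizing current. In ambient dimension at most 7 the convergence is smooth, possibly with several sheets.

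\begin{lemma}\label{lem:slice}
Let $(\Sigma,g,\phi)$ be $\ell$-admissible, with $\ell\leq m-2$. Let $\alpha$ and $\Theta$ be compactly supported closed forms of degrees $1$ and $n-\ell-1$, with $\int_\Sigma\alpha\wedge\Theta\neq0$. Then there is a properly embedded oriented hypersurface $\Sigma'\subset\Sigma$ with $\int_{\Sigma'}\Theta\neq0$, which is $(\ell+1)$-admissible for the induced metric and some function $\phi'$.
\end{lemma}

\begin{proof}
The Poincar\'e dual of $\alpha$ is a real linear combination of compact integral cycles. One of them, say $S$, satisfies $\int_S\Theta\neq0$. After passing to a subsequence, choose compact smooth domains $\Omega_j\subset U_j$ that contain $S$ and whose interiors exhaust $\Sigma$. Let $T_j$ minimize mass in the homology class of $S$ in $\Omega_j$, with respect to the metric $e^{2\phi_j/(n-\ell-1)}g_j$. This mass is the $g_j$-area with weight $e^{\phi_j}$.

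Comparison with $S$ bounds the masses uniformly. Hence a subsequence of $T_j$ converges to a locally minimizing current $T$. Its support is a locally finite disjoint union of properly embedded oriented hypersurfaces. Since $\Theta$ is closed and compactly supported, $T(\Theta)=\lim T_j(\Theta)=\int_S\Theta\neq0$. So some component $\Sigma'$ satisfies $\int_{\Sigma'}\Theta\neq0$. It is complete and two-sided.

Exhaust $\Sigma'$ by connected smooth precompact domains $D_j$ containing a fixed point $o$, with $D_j=\Sigma'$ if $\Sigma'$ is compact. Over each such domain, the nearby sheets of the approximating hypersurfaces are ordered by height, hence are single-valued graphs. After a diagonal choice we obtain embeddings $\iota_j:\overline{D_j}\to\spt T_j\cap\mathrm{int}\,\Omega_j$ that converge in $C^\infty_{loc}$ to the inclusion.

Each $\iota_j(D_j)$ is stationary and stable for the weighted area. Let $v_j>0$ be the first Dirichlet eigenfunction of its stability operator, viewed on $D_j$ and normalized by $v_j(o)=1$. The eigenvalue is nonnegative, so \eqref{eq:jacobi} holds. The eigenvalues are also bounded above, as a fixed test function shows. By the Harnack inequality and Schauder estimates, a subsequence of $v_j$ converges in $C^\infty_{loc}$ to a positive function $v$. By Lemma \ref{lem:step}, the data $(\iota_j^*g_j,\ \iota_j^*\phi_j+\log v_j)$ have $\W_{\ell+1}>0$ on $D_j$. They converge to the induced metric and to $\phi'=\phi+\log v$.
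\end{proof}

\subsection{The obstruction in dimension at most 7}

\begin{proof}[Proof of Theorem \ref{thm:main}] {\ }

Passing to the orientation cover preserves the hypotheses, so we assume that $M$ is oriented. By Poincar\'e duality there is a compactly supported closed $k$-form $\Psi$ with
\begin{equation}\label{eq:pairing}
\int_M\alpha_1\wedge\cdots\wedge\alpha_m\wedge\Psi\neq0.
\end{equation}
Suppose the theorem fails. Then either $M$ is noncompact or $\C_m>0$. In both cases $M$ is $0$-admissible, by Lemma \ref{lem:start} in the first case and trivially in the second.

Compactly supported forms restrict to compactly supported forms on a properly embedded submanifold. Hence we may apply Lemma \ref{lem:slice} for $\ell=0,\dots,m-2$, with $\alpha=\alpha_{\ell+1}$ and $\Theta=\alpha_{\ell+2}\wedge\cdots\wedge\alpha_m\wedge\Psi$. We arrive at a properly embedded $(m-1)$-admissible manifold $(\Sigma,g,\phi)$ of dimension $d=k+1$, with
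\[\int_\Sigma\alpha_m\wedge\Psi\neq0.\]
Since $\Psi$ has compact support, Stokes' theorem shows that $\alpha_m|_\Sigma$ is not exact.

Let $\beta=\max\{\frac12,\frac{k-1}k\}$ and $u=e^{\beta\phi}$. For $m\geq2$ we have $a_{m-1}>\frac12$, and the inequality $a_{m-1}\geq\frac{k-1}k$ is equivalent to \eqref{eq:closed}. Thus $\beta\leq a_{m-1}$. For $m=1$ we have $\phi=0$. In either case,
\begin{equation}\label{eq:last}
R_0-\frac{\Delta u}{\beta u}=R_0-\Delta\phi-\beta|\D\phi|^2\geq\min_V\W_{m-1}(V).
\end{equation}
The right hand side is nonnegative, being a limit of positive quantities. By Theorem \ref{thm:spectral}, $\Sigma$ is compact. Therefore the approximating data $(g_j,\phi_j)$ are defined on all of $\Sigma$ for large $j$. For these data the right hand side of \eqref{eq:last} is positive. This contradicts the equality statement of Theorem \ref{thm:spectral} on $(\Sigma,g_j)$.
\end{proof}

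\begin{proof}[Proof of Corollary \ref{cor:sum}] {\ }

Pulling back the forms $dx_i$ and a volume form of $Y$, we get closed forms on $M_0$ that satisfy \eqref{eq:pairing}. All of them have positive degree. After subtracting exact forms, they vanish near the ball used for the connected sum, and they extend by zero to $M_0\#X$. By \eqref{eq:pairing}, the product $\alpha_1\wedge\cdots\wedge\alpha_m$ is not exact even on the punctured $M_0$. So Theorem \ref{thm:main} applies.
\end{proof}

\subsection{Examples on the complement of a fiber}

We glue an end of the type found in \cite{Xu,CH} to a flat torus.

\begin{proof}[Proof of Theorem \ref{thm:example}] {\ }

Put $p=m-1$. The hypothesis is $p(k-2)\geq2$, so $p\geq1$ and $k\geq3$. Let $B$ be the punctured torus, and consider $g=g_B+\epsilon^2f^2g_{S^k}$. Then
\[\C_m(TB)=G:=\frac12\mathrm{Scal}_B-k\frac{\Delta f}f.\]
Where $g_B=dr^2+e^{2\lambda(r)}g_{S^p}$ and $f=e^{\mu(r)}$, this becomes
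\[G=-(p\lambda+k\mu)''-Q(\lambda',\mu')+\binom p2e^{-2\lambda},\qquad Q(s,t)=\frac{p(p+1)}2s^2+kp\,st+kt^2.\]

Take a flat torus containing the Euclidean ball $\{|x|<5\}$. On the complement of $\{|x|<\frac12\}$, choose $f_0>0$ that is constant outside $\{|x|<4\}$, and radial and strictly superharmonic on $\{\frac12\leq|x|<4\}$. Choose also $f_1$ that vanishes on $\{|x|\leq2\}$ and is strictly superharmonic outside $\{|x|<3\}$, for instance by cutting off a solution of a Poisson equation. For small $\delta>0$, the function $f=f_0+\delta f_1$ is positive and strictly superharmonic, so $G>0$. Near $\{|x|=1\}$ these data have the radial form above with $r=1-|x|$. Denote the corresponding functions by $\lambda_-,\mu_-,G_-$.

For the end we use the slopes $\lambda_+'=2(r+R)$ and $\mu_+'=-p(r+R)$. They satisfy
\[Q(\lambda_+',\mu_+')=p\big(2-p(k-2)\big)(r+R)^2\leq0,\qquad p\lambda_+'+k\mu_+'=-p(k-2)(r+R),\]
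so they give $G\geq2$. Fix $R>0$ so large that $p\lambda_+'+k\mu_+'<p\lambda_-'+k\mu_-'$ at $r=0$. Let $\chi_0$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, with $\chi_0'>0$ on $(0,1)$. Put $\chi=\chi_0(r/\tau)$, and continue the data from $r\leq0$ to $r>0$ by
\[(\lambda',\mu')=(1-\chi)(\lambda_-',\mu_-')+\chi(\lambda_+',\mu_+').\]
On $[0,\tau]$ we have, with $c,C>0$ independent of small $\tau$,
\[G\geq(1-\chi)G_-+2\chi+c\tau^{-1}\chi_0'(r/\tau)-C\chi(1-\chi)-C\tau.\]
This is positive for small $\tau$. Indeed, the first two terms dominate where $\chi(1-\chi)$ is small, and the third term dominates elsewhere. We obtain a complete metric $g_B$ with $\inf G>0$.

It remains to check the other planes, which we do as in \cite{Xu}. The curvature tensor of $g$ is $\mathcal R_1+\epsilon^{-2}f^{-2}\mathcal R_2$, where $\mathcal R_2$ is the algebraic curvature tensor of $\RR^m\times S^k$, and $\mathcal R_1$ does not depend on $\epsilon$ in orthonormal frames. On the end $|\mathcal R_1|=O(r^2)$, while $f$ has Gaussian decay. Hence $|\mathcal R_1|\leq Cf^{-2}$ everywhere.

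For an $m$-plane $V$ with orthonormal basis $\{e_i\}$, let $e_i^S$ be the components tangent to $S^k$, and put $z=\sum|e_i^S|^2\leq k$. The contribution of $\mathcal R_2$ to $\C_m(V)$ is
\[(k-1)z-\sum_{i<j}|e_i^S\wedge e_j^S|^2\geq(k-1)z-\frac{z^2}2\geq\frac z2.\]
The tensor $\mathcal R_1$ is invariant under the reflection that reverses $TS^k$, so its contribution has a critical point at $V=TB$. Moreover, $z$ is comparable to the squared distance from $V$ to $TB$ in the Grassmannian. Therefore
\[\C_m(V)\geq G+\big(\tfrac12\epsilon^{-2}-C\big)f^{-2}z\geq G\]
for small $\epsilon$. Rescaling $g$ completes the proof.
\end{proof}

\section{Bi-Ricci Curvature in All Dimensions}\label{sec:biricci}

For $m=2$ we can use Lemma \ref{lem:bochner} with $\beta=1$, so integrability at infinity is not an issue. We now perturb the Hodge equation in a different way, in order to have bounded primitives near the singular set.

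\begin{proof}[Proof of Theorem \ref{thm:biricci}] {\ }

By Theorem \ref{thm:main} we may assume $n\geq8$. Suppose $M$ is complete with $\C_2>0$. As before, assume that $M$ is oriented, and choose $\Psi$ as in \eqref{eq:pairing}. Write $\alpha=\alpha_2$ and $d=n-1$. The minimization in the proof of Lemma \ref{lem:slice}, for the fixed metric of $M$, gives a locally minimizing current $T$ with $T(\alpha\wedge\Psi)\neq0$. As a limit of homological minimizers, it minimizes mass against the addition of compactly supported boundaries. So its regular part is a two-sided stable minimal hypersurface.

The singular set $Z$ satisfies $\mathcal H^{d-4}(Z)=0$. By monotonicity, the mass of $T$ in small balls $B_r$ centered in a compact set is at most $Cr^d$. Given a compact set $K$ and a small $\tau>0$, cover $Z\cap K$ by finitely many balls $B_{r_i}$ centered in $Z\cap K$ with $\sum r_i^{d-4}<\tau$. The minimum of the associated radial cutoffs is a Lipschitz function $0\leq\chi\leq1$ that vanishes near $Z\cap K$, equals 1 outside $\bigcup B_{2r_i}$, and satisfies
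\begin{equation}\label{eq:cutoff}
|\D\chi|^2\leq\sum_ir_i^{-2}\,1_{B_{2r_i}}.
\end{equation}
As $\tau\to0$, we have $1-\chi\to0$ and $\D\chi\to0$ in $L^2$ of the mass measure.

We claim that $\alpha$ is not exact on the regular part. Otherwise $\alpha=dF$ there. Let $F_L$ be the truncation of $F$ at the levels $\pm L$, and take $K=\spt\Psi$. Stokes' theorem gives $T\big(d(\chi F_L\Psi)\big)=0$. Letting $\tau\to0$ and then $L\to\infty$ yields $T(\alpha\wedge\Psi)=0$, a contradiction. Hence some component $\Sigma$ of the regular part contains an embedded loop $\gamma$ with $\int_\gamma\alpha\neq0$.

For $\epsilon>0$, minimize $\int|\alpha+df|^2+\epsilon f^2$ with zero boundary values on an exhaustion of $\Sigma$. Since $\Sigma$ is minimal, the divergence of $\alpha|_\Sigma$ equals $\tr_\Sigma\D\alpha$, which is bounded. So the maximum principle gives $|f|\leq C\epsilon^{-1}$. In the limit we obtain a smooth bounded function $f$ on $\Sigma$ such that $\omega=\alpha+df$ satisfies
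\begin{equation}\label{eq:massive}
\Div\omega=\epsilon f,\qquad\int_\Sigma|\omega|^2+\epsilon f^2\leq\int_\Sigma|\alpha|^2.
\end{equation}

Fix $\epsilon$ and $K$. On a small ambient ball $B_{4r}$ centered in $Z\cap K$, the form $\alpha$ has a bounded primitive. Thus $\omega=dF$ on $\Sigma\cap B_{4r}$, with $F$ and $\Delta F$ bounded. Let $\zeta$ be a standard cutoff for $B_{2r}\subset B_{4r}$, and let $\chi$ be as above for a compact neighborhood of $K$. Integrating $\zeta^2\chi^2F\Delta F$ by parts gives
\[\int_\Sigma\zeta^2\chi^2|\omega|^2\leq C\int_\Sigma|\D(\zeta\chi)|^2+\zeta^2.\]
Letting $\tau\to0$, we get $\int_{\Sigma\cap B_{2r}}|\omega|^2\leq Cr^{d-2}$, with $C$ depending on $\epsilon$ and $K$. Combined with \eqref{eq:cutoff}, this shows that the cutoffs for $K$ satisfy
\begin{equation}\label{eq:capacity}
\int_\Sigma|\omega|^2|\D\chi|^2\leq C\sum_ir_i^{d-4}\leq C\tau.
\end{equation}

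Let $c(x)>0$ be the minimum of $\C_2$ at $x\in M$. The Gauss equation gives $|A|^2+\Ric_M(\nu,\nu)+R_0\geq c$ on $\Sigma$. As in \cite{SY,Xu}, stability then implies
\[\int_\Sigma c\,\varphi^2\leq\int_\Sigma|\D\varphi|^2+R_0\varphi^2\]
for compactly supported $\varphi$. Lemma \ref{lem:bochner} with $\beta=1$ and $\delta\to0$ now yields
\[\int_\Sigma c\,\eta^2|\omega|^2\leq2\epsilon^2\int_\Sigma\eta^2f^2+2\int_\Sigma|\omega|^2|\D\eta|^2.\]
Take $\eta=\chi\eta_R$, where $\eta_R$ is an ambient cutoff for $B_R\subset B_{2R}$ with $|\D\eta_R|\leq1/R$, and $K=\overline{B_{2R}}$. Let $\tau\to0$ and then $R\to\infty$. By \eqref{eq:capacity} and \eqref{eq:massive},
\[\int_\Sigma c\,|\omega|^2\leq2\epsilon\int_\Sigma|\alpha|^2.\]
On the other hand, a compact tubular neighborhood of $\gamma$ in $\Sigma$ is foliated by loops on which $\omega$ has the period $\int_\gamma\alpha\neq0$. So the left hand side has a positive lower bound independent of $\epsilon$. This is a contradiction for small $\epsilon$.
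\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}] {\ }

If \eqref{eq:closed} fails, take $Y=S^k$ and $X=S^n$, and use Theorem \ref{thm:closed}. Suppose \eqref{eq:closed} holds. The manifold $(T^m\times Y)\#X$ satisfies \eqref{eq:top}: modify the forms $dx_i$ to vanish near the connected sum ball, and integrate their product over a torus $T^m\times\{y\}$ that avoids the ball. If $n\leq7$, apply Theorem \ref{thm:main}. If $n\geq8$ and $k\geq3$, then \eqref{eq:closed} forces $m\leq2$. The case $m=2$ is Theorem \ref{thm:biricci}, and the case $m=1$ follows from Theorem \ref{thm:spectral} with $u=1$.
\end{proof}

\end{document}
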